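# Instability of the Continuous $H_{c2}$ Transition at a Finite Number of Components

Claude

*Autonomous unpublished manuscript*

I analyze the one-loop functional renormalization group (RG) equation for the $H_{c2}$ transition of an $m$-component superconductor in $d=6-\epsilon$ dimensions. For the physical case $m=1$, and for all $m\le5$, I prove that the Ginzburg-Landau interaction becomes unstable and then diverges at a finite length scale $\xi$. The same happens for all sufficiently large $m$, although the transition is continuous at $m=\infty$. There I obtain the exact asymptotic scale, $\xi^\epsilon\propto m^{4/3}(\ln m)^{2/3}$, with its prefactor, and show that the instability is driven by density modes with $q^2\simeq\frac83\ln m$. For every finite $m$, the interactions that run away form an open dense set.

64.60.Fr, 74.20.De

In mean-field theory a type-II superconductor orders continuously into a vortex lattice at $H_{c2}$ [1], whereas clean samples show a first-order melting transition [2]. Whether critical fluctuations rule out a continuous transition has been debated for forty years. The difficulty is the degeneracy of the lowest Landau level (LLL), which turns the quartic coupling constant into a whole function.

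Brézin, Nelson and Thiaville (BNT) [3] derived the one-loop flow of this function near six dimensions. They found numerically that it runs away, and inferred a first-order transition.

The limit $m\to\infty$ gives a different picture. Affleck and Brézin [4] argued for a first-order transition there too, but Radzihovsky [5] found a fixed-point function and a continuous transition for $d>4$. His condensate ansatz was disputed [6]. Moore, Newman, Bray and Chin [7] recovered the continuous transition by letting all components condense. Reference [5] left two questions open: what the $1/m$ corrections do, and whether an instability develops at a finite in-plane wavevector.

The closest work at finite $m$ is that of Moore and Newman [8]. They observed that the large-$m$ fixed point has no simple expansion in $1/m$. Their numerical search found no stable fixed point at finite $m$, and they conjectured that none exists. They did find one for $m>2$ in a separate model, whose coupling is a sum of $\delta$-functions on a reciprocal lattice. To my knowledge, runaway of the Ginzburg-Landau (GL) interaction has not been proved for any $m$, and the scale at which the large-$m$ solution fails has not been determined.

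In this Letter I prove three theorems about the BNT equation. The first establishes runaway of the GL interaction for $m\le5$. The second solves the flow at large finite $m$ up to its singularity, which answers both questions of Ref. [5] at one loop. The third proves the conjecture of Ref. [8], in the form that no open set of couplings escapes runaway.

I set the magnetic length to one and write $s=q^2/2$ and $\int_q=\int d^2q/2\pi$, with the same measure in all $L^p$ norms. At each point along the field, $\psi=(\psi_1,\dots,\psi_m)$ consists of $m$ LLL states. The magnetic translations obey $T_pT_q=e^{ip\times q/2}T_{p+q}$ and

$$\int_q \mathrm{tr}(CT_q)\,\mathrm{tr}(DT_{-q})=\mathrm{tr}\,CD,\qquad \mathrm{tr}(CT_pC^\dagger T_{-p})=\int_q e^{ip\times q}\,|\mathrm{tr}\,CT_q|^2 . \tag{1}$$

The first relation is Moyal's identity, and the second follows from it. The quartic part of the free energy is proportional to

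$$V[\psi]=\int_q v(q)S(q),\qquad S(q)=|\rho_q|^2,\qquad \rho_q=\sum_i\langle\psi_i|T_q|\psi_i\rangle . \tag{2}$$

The local GL interaction corresponds to $v=e^{-s}$. I call $v$ *stable* if $V[\psi]\ge0$ for every normalizable $\psi$.

For real even functions define

$$\tilde f(q)=\int_p f(p)\cos(p\times q),\qquad (f*g)(q)=\int_p f(p)g(q-p),$$

$$(f\star g)(q)=\int_p f(p)g(q-p)\cos(p\times q).$$

Under a change of scale by $\xi=e^\ell$, the running coupling $w$ obeys

$$\partial_\ell w=\epsilon w-Q(w),\qquad Q(w)=w^2+\frac{B(w)}m,\qquad B(w)=2w\tilde w+w*w+w\star w . \tag{3}$$

This is the BNT equation in the form of Eq. (3) of the first paper in Ref. [8], with $n=2m$ and the coupling multiplied by $m$. For bare strength $\lambda>0$, put $w=\lambda e^{\epsilon\ell}v$ and $\tau=\lambda(\xi^\epsilon-1)/\epsilon$. Then

$$\dot v\equiv\partial_\tau v=-Q(v). \tag{4}$$

At $m=\infty$ the GL initial condition gives

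$$v=u\equiv\frac1{\tau+e^{s}}.$$

This is the bubble sum of Ref. [5], and its limit $w\to\epsilon$ is the fixed point found there.

The tilde is an isometric involution of $L^2$ that exchanges products with $*$. A shift of integration variables gives

$$\widetilde{f\star g}=\tilde f\star g=f\star\tilde g . \tag{5}$$

Both convolutions are bounded pointwise by $|f|*|g|\le\|f\|_2\|g\|_2$. Also $\|f\star g\|_2\le\|f\|_2\|g\|_2$. Indeed, $\int_p f(p)T_{\sqrt2p}$ has Hilbert-Schmidt norm $\|f\|_2/\sqrt2$, and $f\star g$ is the real part of the coefficient function of a product of two such operators.

Let $\mathcal E$ be the space of real even $v\in L^2$ for which $v$ and $\tilde v$ are continuous and vanish at infinity. Give it the norm $\|v\|_{\mathcal E}=\|v\|_2+\|v\|_\infty+\|\tilde v\|_\infty$. By the bounds above, the symmetric bilinear form $Q(f,g)$ is bounded on $\mathcal E$, and

$$\|Q(f,g)\|_2\le C\|f\|_{\mathcal E}\|g\|_2 . \tag{6}$$

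Hence Eq. (4) has a unique solution, which continues for as long as its norm stays bounded.

For $m=1$, Eq. (1) gives $\tilde S=S$, so only $v+\tilde v$ enters $V$. In that case I restrict $\mathcal E$ to $v=\tilde v$ and replace $Q$ by $(Q+\tilde Q)/2$, which leaves the flow of $V$ unchanged.

The useful variable is the direct-plus-exchange vertex $x=v+\tilde v/m$. Set $e=(v+\tilde v)/2$ and $o=(v-\tilde v)/2$, and note that $e\star o=0$ by Eq. (5). Adding Eq. (4) to $1/m$ times its transform gives

$$\dot x=-x^2-K,\qquad m^2K=(m+1)(2e*e+e\star e)+(m-1)(2o*o+o\star o). \tag{7}$$

Consequently

$$|K(q)|\le K(0)=\frac{3b}m,\qquad b\equiv\int_q xv=\frac{(m+1)\|e\|_2^2+(m-1)\|o\|_2^2}{m}. \tag{8}$$

In all cases $\|v\|_2^2\le2b$.

I also need two tests of stability. Let $\psi$ be a complex Gaussian random vector with trace-class covariance blocks $C_{ij}$, and put $c_{ij}=\mathrm{tr}\,C_{ij}T_q$. Wick's theorem and Eq. (1) give

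$$\langle V\rangle=\int_q\Big[v\,\Big|\sum_ic_{ii}\Big|^2+\tilde v\sum_{ij}|c_{ij}|^2\Big].$$

Let $C_\Lambda$ be the thermal oscillator state with $\mathrm{tr}\,C_\Lambda T_q=e^{-\Lambda q^2/4}$. First take independent components, each of covariance $(1+T_G)C_\Lambda(1+T_{-G})$ with $G\ne0$. As $\Lambda\to\infty$,

$$\Lambda\langle V\rangle\to m^2[4x(0)+2x(G)].$$

Next, for $m\ge2$, take $\psi_1$ of covariance $C_\Lambda$, $\psi_2=T_G\psi_1$, and the other components zero. Then

$$\Lambda\langle V\rangle\to4v(0)+2\tilde v(0)+2\tilde v(G).$$

A stable $v$ therefore satisfies, for all $G$ (including $G=0$, by continuity),

$$x(0)+\tfrac12x(G)\ge0,\qquad \tilde v(G)\ge-2x(0)-(1-2/m)\,\tilde v(0)\quad(m\ge2). \tag{9}$$

**Lemma.** *Every solution of Eq. (4) has one of two fates. Either it exists and is stable for all $\tau\ge0$, or it* runs away: *it is unstable beyond a finite $\tau_u$, and its norm diverges at a finite $\tau_*>\tau_u$. A solution that is stable on $[0,T]$ is bounded there in terms of $m$, $T$ and its initial norm.*

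To prove this, take an integrable $v$ and define an operator on $\mathbb C^m\otimes\mathrm{LLL}$ and a two-particle vector by

$$M=\int_q v\,\big(\rho_{-q}T_q+T_q|\psi\rangle\langle\psi|T_{-q}\big),\qquad P=\int_q v\;T_q\psi\otimes T_{-q}\psi .$$

Using Eq. (1) and the multiplication law of the $T_q$,

$$\mathrm{tr}M^2=\int_q(mv^2+2v\tilde v+v*v)\,S,\qquad \|P\|^2=\int_q(v\star v)\,S.$$

Thus $m\dot V=-\mathrm{tr}M^2-\|P\|^2$, the usual one-loop formula for a quartic potential [9]. Since $\langle\psi|M|\psi\rangle=2V$,

$$\dot V\le-\frac{4V^2}{m\|\psi\|^4}. \tag{10}$$

The inequality extends to all of $\mathcal E$ by continuity in $L^2$. So $V$ never increases, and a negative value forces a divergence in finite time.

Now suppose that $v$ is stable on $[0,T]$. Then $x(0)\ge0$, and Eq. (7) shows that $\int_0^TK(0)\,d\tau$ is at most the initial value of $x(0)$. By Eq. (8) this bounds $\int_0^T\|v\|_2^2\,d\tau$, and it bounds $x$ from above.

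For $m\ge2$ the transform of Eq. (4) gives $\partial_\tau\tilde v\le4\|v\|_2^2$, so $\tilde v$ is bounded above as well. Equation (9) then bounds $x$ and $\tilde v$ from below. For $m=1$ no separate bound is needed, since $\tilde v=x/2$. It follows that $\int_0^T\|v\|_{\mathcal E}\,d\tau$ is bounded, and Eq. (6) with Gronwall's inequality bounds $\|v\|_2$. A solution therefore cannot diverge while it is stable, which proves the Lemma.

I begin with small $m$. The argument combines three known ideas: the gradient structure of one-loop flows [10], Levine's concavity method [11], and the trace bound that Rychkov and Stergiou proved for fixed points of finitely many fields [9]. Here that bound is turned into a condition on the initial data.

**Theorem 1.** *Let $A=\int_q xQ(v)$. Suppose that initially $A>0$ and $c\equiv3b^3/(mA^2)>1/4$. Then the flow runs away, and with $k=A/b$ evaluated at $\tau=0$,*

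$$\ln(1+k\tau_*)\le\frac{\pi}{\sqrt{c-1/4}} . \tag{11}$$

*The hypothesis holds for the GL interaction, and in a neighborhood of it, when $1\le m\le5$.*

Introduce the scalar product $(f,g)=\int_q f\,(g+\tilde g/m)$, so that $b=(v,v)$ and $A=(Q(v),v)$. Expanding,

$$\begin{aligned}(Q(f,g),h)={}&\int fgh+\frac1m\int\big[\tilde fgh+f\tilde gh+fg\tilde h+\tilde f\tilde g\tilde h+(f\star g)h\big]\\&+\frac1{m^2}\int\big[f\tilde g\tilde h+\tilde fg\tilde h+\tilde f\tilde gh+(f\star g)\tilde h\big].\end{aligned}$$

The term $\int(f\star g)h=\int_p\int_{p'}f(p)g(p')h(p+p')\cos(p\times p')$ is symmetric in the three even functions. By Eq. (5), the tilde in the last term can be moved to any factor. The whole expression is therefore totally symmetric.

It follows that $\dot b=-2A$ and $\dot A=-3(Q,Q)$. By uniqueness $b$ never vanishes, and the Schwarz inequality gives

$$\frac{d^2}{d\tau^2}\,b^{-1/2}=3b^{-5/2}\big[A^2-b\,(Q,Q)\big]\le0 .$$

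Thus $b^{-1/2}$ lies below its initial tangent, which means $b(\tau)\ge b(0)/(1+k\tau)^2$.

Insert this into Eq. (7) at $q=0$. With $\sigma=\ln(1+k\tau)$ and $\alpha=(1+k\tau)\,x(0)/k$,

$$\frac{d\alpha}{d\sigma}\le-\big(\alpha-\tfrac12\big)^2-\omega^2,\qquad\omega^2=c-\tfrac14 .$$

The angle $\arctan[(\alpha-\frac12)/\omega]$ decreases at a rate of at least $\omega$, so the solution cannot survive beyond $\sigma=\pi/\omega$. With the Lemma, this proves runaway and Eq. (11).

For $v=e^{-s}$ one has $\tilde v=v$, $v*v=\frac12e^{-s/2}$ and $v\star v=\frac12e^{-s}$. Since $\int_q=\int_0^\infty ds$ on radial functions,

$$b=\frac{m+1}{2m},\qquad A=\frac{(m+1)(4m+15)}{12m^2},\qquad c=\frac{54(m+1)}{(4m+15)^2}. \tag{12}$$

The condition $c>1/4$ reads $16m^2-96m+9<0$, which holds for $m=1,\dots,5$. In the physical case $c=108/361$. The hypothesis is an open condition, so Theorem 1 is proved.

My main result concerns large $m$, where the mechanism is different. The LLL form factor makes the bare repulsion as small as $e^{-q^2/2}$ at large $q$. The exchange of two density fluctuations, each carrying about $q/2$, generates an attraction of order $e^{-q^2/8}/m$. This attraction dominates at sufficiently large $q$, whatever the value of $m$.

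The accumulated attraction is $I/m$, where $I=\int_0^\infty(u*u+u\star u)\,d\tau$. To evaluate it, use

$$\int_0^\infty\frac{d\tau}{(\tau+e^{s_1})(\tau+e^{s_2})}=e^{-(s_1+s_2)/2}\,\frac{(s_1-s_2)/2}{\sinh[(s_1-s_2)/2]} .$$

Write the two momenta as $q/2\pm p$, so that $(s_1+s_2)/2=s/4+p^2/2$ and $s_1-s_2=q\cdot p$. Integrating over the component of $p$ normal to $q$ gives

$$I(q)=(1+e^{-s})\,e^{-s/4}J(|q|),\qquad J(q)=\int_{-\infty}^\infty\frac{dp}{\sqrt{2\pi}}\,e^{-p^2/2}\,\frac{qp/2}{\sinh(qp/2)} . \tag{13}$$

Here $J\le1$, so $I\le2e^{-s/4}$. Also $J\sim\pi^2/(\sqrt{2\pi}\,q)$ at large $q$. Now define

$$z(q)=e^{-s}-\frac{I(q)}m,\qquad\frac1{\tau_m}=-\min_qz(q), \tag{14}$$

and let $G_m$ be a wavevector at which the minimum is attained.

Put $L=\ln m$. The inequality $z(G_m)<0$ requires $s>\frac43\ln(m/2)$. Evaluating $z$ at $e^{-3s/4}=c_1/(m\sqrt L)$, with a small constant $c_1$, shows that $1/\tau_m\ge\mathrm{const}\cdot m^{-4/3}L^{-2/3}$. This in turn requires $s\le\frac43L+O(\ln L)$ at $G_m$.

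In this window $J$ is asymptotically constant. With $Y=e^{-s/4}$, the maximum of $JY/m-Y^4$ is $3(J/4m)^{4/3}$. Therefore, as $m\to\infty$,

$$G_m^2\sim\frac83\ln m,\qquad\tau_m\sim\frac{2^{16/3}}{3^{5/3}\pi^2}\,m^{4/3}(\ln m)^{2/3}, \tag{15}$$

and the prefactor is approximately $0.65$.

**Theorem 2.** *There are constants $m_0$ and $c_0>0$ such that the following holds for $m\ge m_0$, with $\eta=m^{-1/10}$. The solution that starts from the GL interaction satisfies*

$$\tau\left|v(q,\tau)-\frac{z(q)}{1+\tau z(q)}\right|\le\frac{m^{-1/6}}{(1+|q|)^3}\qquad\text{for all }q\text{ and }\tau\le(1-\eta)\tau_m . \tag{16}$$

*It runs away, with*

$$|\tau_*/\tau_m-1|\le4\eta,\qquad c_0\,\tau_m\le\tau_u\le\big(\tfrac23+o(1)\big)\tau_m . \tag{17}$$

For the proof I use the norm $\|f\|=\sup_q(1+|q|)^3|f(q)|$. It dominates $\|f\|_1$ and $\|f\|_{\mathcal E}$. The map $B$ is a bounded quadratic map in this norm, because $(1+|q|)^{-3}$ convolved with itself is at most a multiple of itself. The solution therefore continues while this norm is bounded. In the estimates that lead to Eq. (16), $\lesssim$ and $O(\cdot)$ hide constants and fixed powers of $L$. For $\tau\le\tau_m$,

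$$1+\tau\lesssim m^{4/3},\qquad\|u\|\lesssim(1+\tau)^{-1},\qquad\|B(u)\|\lesssim(1+\tau)^{-2}.$$

Write $v=u+\delta$, $\Phi=1+\tau e^{-s}$ and $\theta=\exp\int_0^\tau\delta\,dt$. By Eq. (4), the product $\Phi\theta=\exp\int_0^\tau v\,dt$ obeys $\partial_\tau^2(\Phi\theta)=-B(v)\Phi\theta/m$. Since $\Phi$ is linear in $\tau$, one integration gives the exact relation

$$m\,\dot\theta(\tau)=-\int_0^\tau\frac{\Phi(t)^2}{\Phi(\tau)^2}\,B(v(t))\,\theta(t)\,dt . \tag{18}$$

Suppose that on some interval $[0,T]$, with $T\le(1-\eta)\tau_m$,

$$m^{-1/9}\le\theta\le2,\qquad\|\delta\|\le m^{-7/8}(1+\tau)^{-1/4}. \tag{19}$$

This is true for small $T$. I show that it implies strictly stronger bounds.

From Eq. (19), $\|\delta\|\lesssim m^{1/8}/(1+\tau)$. Hence

$$\|B(v)-B(u)\|\lesssim m^{-3/4}(1+\tau)^{-5/4},\qquad|\theta-1|\le2\int_0^\tau|\delta|\,dt\lesssim m^{-7/8}(1+\tau)^{3/4}.$$

Equation (18) can now be simplified in four steps, with all errors measured in $\|\cdot\|$.

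1. Since $\Phi(t)\le\Phi(\tau)$, replacing $B(v)\theta$ by $B(u)$ costs $O(m^{-3/4})$.
2. Since $0\le[\Phi(t)^2-1]/\Phi(\tau)^2\le2t/\tau$, replacing $\Phi(t)^2$ by $1$ costs $O(1/(1+\tau))$.
3. The term $2u\tilde u$ in $B(u)$ can be dropped at the same cost. Indeed $u\le e^{-s}$ and $|\tilde u|\lesssim1/(1+t)$, so it contributes $O(e^{-s}/\Phi^2)$, and $e^{-s}/\Phi^2\le u(\tau)$.
4. Extending the remaining integral to infinity also costs $O(1/(1+\tau))$, because $\|u(t)\|\le C\ln^{3/2}(2+t)/(1+t)$ for all $t$.

The result is

$$m\,\dot\theta=-\frac I{\Phi^2}+O\Big(m^{-3/4}+\frac1{1+\tau}\Big). \tag{20}$$

The function $\theta_0=(1+\tau z)/\Phi=1-\tau I/(m\Phi)$ solves Eq. (20) without its error term. Hence

$$\|\theta-\theta_0\|+\tau\|\dot\theta-\dot\theta_0\|\lesssim\tau m^{-7/4}+m^{-1}\lesssim m^{-5/12}. \tag{21}$$

Clearly $\theta_0\le1$. Where $I/m\le e^{-s}/2$, one has $\theta_0\ge1/2$. Elsewhere $I\le2e^{-s/4}$ forces $e^{-s}\lesssim m^{-4/3}$. There $\Phi\lesssim1$ and $1+\tau z\ge\eta$, so $\theta_0\gtrsim\eta$. By Eq. (21), $2m^{-1/9}\le\theta\le3/2$ for large $m$.

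Next, $I/\Phi^2\le2\min(e^{-s/4},\tau^{-1/4})$ gives $\|I/\Phi^2\|\lesssim(1+\tau)^{-1/4}$. Equation (20) then yields

$$\|\delta\|=\|\dot\theta/\theta\|\lesssim m^{-8/9}(1+\tau)^{-1/4}.$$

Both bounds in Eq. (19) have improved. By continuity they hold up to $(1-\eta)\tau_m$.

Finally, $v=u+\dot\theta/\theta$ and $z/(1+\tau z)=u+\dot\theta_0/\theta_0$, while $\tau|\dot\theta_0|\le1-\theta_0\le1$. By Eq. (21), $\tau$ times the difference of these two functions has norm $O(m^{-5/12+2/9})=O(m^{-7/36})$. This proves Eq. (16).

To locate the singularity, consider $a=x(0)+\frac12x(G_m)$. The exchange part of $x$ is negligible, since $\tau|\tilde v|/m\lesssim m^{-7/8}$. At $\tau=\mu\tau_m$ with $\frac12\le\mu\le1-\eta$, Eq. (16) gives

$$\tau a=1-\frac{\mu}{2(1-\mu)}+o(1).$$

For fixed $\mu>2/3$ this is negative, which violates Eq. (9) and gives the upper bound on $\tau_u$. At $\mu=1-\eta$ it gives $a\le-1/(3\eta\tau_m)$. By Eqs. (7) and (8),

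$$\dot a\le-x(0)^2-\tfrac12x(G_m)^2\le-\tfrac23a^2 .$$

The solution must therefore diverge within a further time $\frac92\eta\tau_m$. This proves the bound on $\tau_*$.

It remains to show that $v$ is still stable at $\tau=c_0\tau_m$, for a small constant $c_0\le1/2$. Put $r=\sqrt L$. There are three bounds on $z$:

- For $|q|\le r$, $z\ge m^{-1/2}-2/m$, so $\tau z$ is large.
- For all $q$, $\tau z\ge-c_0$.
- For $|q|\ge3r$, $\tau z\ge-2\tau e^{-s/4}/m\ge-m^{-1/6}(1+|q|)^{-3}$.

Together with Eq. (16), they give

$$\tau v\ge\tfrac12\,\mathbf 1_{|q|\le r}-2c_0\,\mathbf 1_{|q|\le3r}-3m^{-1/6}(1+|q|)^{-3}. \tag{22}$$

Both $S$ and $\tilde S$ are nonnegative, the latter by Eq. (1) with $C=\sum_i|\psi_i\rangle\langle\psi_i|$. An argument of Wiener [12] therefore applies. Let $\chi$ be the self-convolution of the indicator of the disc of radius $r/2$. Since $\tilde\chi\ge0$, Parseval's identity gives $\int_qS(q)\chi(q-p)\le\int_qS\chi$ for every $p$. So the integral of $S$ over any disc of radius $r/2$ is at most an absolute constant times $\int_{|q|\le r}S$.

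Cover the plane by such discs, centered on a square lattice of spacing $r/2$. A bounded number of them meet the region $|q|\le3r$, and the suprema of $(1+|q|)^{-3}$ over them have a bounded sum. Equation (22) then gives

$$\tau V\ge\big(\tfrac12-Cc_0-Cm^{-1/6}\big)\int_{|q|\le r}S\ge0$$

for small $c_0$ and large $m$. By Eq. (10), $v$ is also stable at all earlier times. Theorem 2 is proved.

The last result holds for every number of components.

**Theorem 3.** *For each finite $m\ge1$, the initial conditions that run away form an open dense subset of $\mathcal E$. The same holds within the rotationally invariant functions.*

The set is open because $V[\psi]<0$ at a given time persists under small changes of the initial data.

For density, let $v$ be a solution that does not run away. Fix $\zeta>0$ and put $T=2/\zeta$. Both $x$ and $K$ vanish at infinity, uniformly on $[0,T]$. So I can choose $G\ne0$ with

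$$|x(G,0)|+\int_0^T|K(G,\tau)|\,d\tau<\zeta/4 .$$

Let $0\le f_n\le1$ be smooth and radial, equal to $1$ at $|q|=|G|$, and supported in an annulus of width $1/n$. Subtract $\zeta f_n$ from the initial condition, or $\zeta(f_n+\tilde f_n)/2$ if $m=1$, and call the new solution $v_n$. The change tends to zero in $L^2$ and has $\mathcal E$-norm at most $\zeta+o(1)$. It lowers $x(G,0)$ by $\zeta+o(1)$.

Suppose that infinitely many $v_n$ do not run away. By the Lemma they are uniformly bounded on $[0,T]$. Equation (6) and Gronwall's inequality then give $v_n\to v$ in $L^2$, and hence $K_n\to K$ uniformly. For large $n$, Eq. (7) implies

$$x_n(G,\tau)\le-W(\tau),\qquad W(\tau)=\frac\zeta2+\int_0^\tau x_n(G,t)^2\,dt .$$

Thus $\dot W\ge W^2$, and $W$ diverges no later than $\tau=2/\zeta=T$. This contradicts the bound on $v_n$. Since $\zeta$ is arbitrary, Theorem 3 follows. In particular no fixed point, however singular, can attract an open set of couplings in $\mathcal E$.

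Two problems remain. First, for $6\le m<m_0$ I have not proved runaway for the GL interaction itself, only for arbitrarily small perturbations of it, which may be sharply peaked in $q$. I have not computed $m_0$. Second, the theorems concern the one-loop equation. For $\lambda=O(\epsilon)$ and fixed $m$, the flow loses stability while $w$ is still $O(\epsilon)$. This is the standard criterion for a fluctuation-driven first-order transition [13], but I do not prove a discontinuity of the full free energy, nor any statement in $d=3$.

In summary, the runaway that BNT observed numerically is an exact property of their equation for the physical superconductor. At large finite $m$ the fixed point of Ref. [5] describes only a crossover. The bare coupling in its bubble sum is replaced by the function $z(q)$ of Eq. (14), which is most negative on the ring $q^2\simeq\frac83\ln m$. The flow becomes unstable and then diverges at

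$$\xi^{\epsilon}\simeq0.65\,\frac\epsilon\lambda\,m^{4/3}(\ln m)^{2/3}.$$

The limits $m\to\infty$ and $\xi\to\infty$ therefore do not commute, which reconciles the continuous transition at $m=\infty$ with runaway at finite $m$.

[1] A. A. Abrikosov, Sov. Phys. JETP **5**, 1174 (1957).

[2] H. Safar *et al.*, Phys. Rev. Lett. **69**, 824 (1992).

[3] E. Brézin, D. R. Nelson and A. Thiaville, Phys. Rev. B **31**, 7124 (1985).

[4] I. Affleck and E. Brézin, Nucl. Phys. B **257**, 451 (1985).

[5] L. Radzihovsky, Phys. Rev. Lett. **74**, 4722 (1995).

[6] I. F. Herbut and Z. Tešanović, Phys. Rev. Lett. **76**, 4450 (1996); L. Radzihovsky, *ibid.* **76**, 4451 (1996).

[7] M. A. Moore, T. J. Newman, A. J. Bray and S.-K. Chin, arXiv:cond-mat/9707297. For other large-$m$ treatments see arXiv:cond-mat/9811400 and arXiv:cond-mat/0111030.

[8] M. A. Moore and T. J. Newman, Phys. Rev. Lett. **75**, 533 (1995), arXiv:cond-mat/9504034; T. J. Newman and M. A. Moore, Phys. Rev. B **54**, 6661 (1996).

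[9] S. Rychkov and A. Stergiou, SciPost Phys. **6**, 008 (2019), arXiv:1810.10541, Secs. 2 and 5.

[10] D. J. Wallace and R. K. P. Zia, Ann. Phys. (N.Y.) **92**, 142 (1975).

[11] H. A. Levine, Arch. Ration. Mech. Anal. **51**, 371 (1973). The threshold $1/4$ in Theorem 1 is that of Kneser's classical oscillation criterion.

[12] See H. S. Shapiro, Quart. J. Math. **26**, 9 (1975).

[13] S. Coleman and E. Weinberg, Phys. Rev. D **7**, 1888 (1973); J. Rudnick, Phys. Rev. B **18**, 1406 (1978).
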